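\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\oW}{\overline W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sA}{\mathsf A}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\title{The exact order of the Wasserstein error in the\\ chi-square approximation of Pearson's statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the order of the Wasserstein distance between Pearson's statistic, based on $n$ trials and $m$ cells, and its chi-square limit. For $m\ge5$ we obtain upper and lower bounds that agree up to an absolute constant, uniformly in $m$, in $n\ge\sqrt m$ and in the cell probabilities. For equiprobable cells the order is $m/n$. With fewer cells, lattice effects slow the convergence. The order is $n^{-1/2}$ for $m=2$ and $n^{-3/4}$ for $m=3$. For $m=4$ it is $n^{-1}\sqrt{\log n}$ for rational cell probabilities and $n^{-1}$ for almost all cell probabilities. We also find, for every $m$, the least smoothness of the test function that guarantees the rate $n^{-1}$. The proofs combine Stein's method with lattice point counting.
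\end{abstract}

\section{Introduction}

Pearson's goodness-of-fit test \cite{pearson} compares the counts $U_1,\dots,U_m$ from $n$ independent trials with their expected values $\lambda_j=np_j>0$, through the statistic
\[
W=\sum_{j=1}^m\frac{(U_j-\lambda_j)^2}{\lambda_j}.
\]
In practice the null distribution of $W$ is replaced by that of a chi-square variable $Y$ with $d=m-1$ degrees of freedom. Conventions about the smallest expected count $\lambda=np_*$, where $p_*=\min_jp_j$, are used to decide when this is safe. An error bound of the correct order in all the parameters shows which features of the design actually matter.

Normal approximation of the counts gives an error of order $n^{-1/2}$. Gaunt, Pickett and Reinert \cite[Theorem 4.2]{gpr} combined Stein's method with a symmetry argument to show that, for $\lambda\ge1$,
\begin{equation}\label{gprbound}
|\E h(W)-\E h(Y)|\le\frac C{mn}\bigg(\sum_{j=1}^m\frac1{\sqrt{p_j}}\bigg)^2\sum_{k=0}^5\|h^{(k)}\|,
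\end{equation}
where $\|\cdot\|$ is the supremum norm and $C$ is explicit. For a related model they asked whether the rate $n^{-1}$ can hold in Wasserstein distance, that is, with one derivative in place of five.

In this paper we answer that question for Pearson's statistic. Let $\HH_1$ be the class of $1$-Lipschitz functions on $[0,\infty)$ with $h(0)=0$. For $1<s\le2$, let $\HH_s$ consist of those $h\in\HH_1$ with $|h'(x)-h'(y)|\le|x-y|^{s-1}$. Put
\[
\Delta_s=\sup_{h\in\HH_s}|\E h(W)-\E h(Y)|,
\]
so that $\Delta_1$ is the Wasserstein distance. When $\lambda\ge1$, our results read as follows, with absolute constants in the middle column.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
$m$&order of $\Delta_1$&$\Delta_s=O(n^{-1})$ for every $p$ exactly when\\\hline
$2$&$\lambda^{-1/2}$&$s=2$\\
$3$&$\lambda^{-3/4}$&$s\ge3/2$\\
$4$&from $\lambda^{-1}$ to $\lambda^{-1}\sqrt{\log2\lambda}$, both attained&$s>1$\\
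$\ge5$&$\frac mn+\frac1{n\sqrt m}\big(\sum_jp_j^{-1}-m^2\big)$&$s\ge1$
\end{tabular}
\end{center}
The theorems in Section 4 do not assume $\lambda\ge1$, and so they also cover sparse tables.

Two methods are needed. When $m$ is large, we apply the chi-square Stein operator
\begin{equation}\label{op}
\mathcal A_df(x)=xf''(x)+\tfrac12(d-x)f'(x)
\end{equation}
of \cite{luk} to exponential functions. This gives a differential equation for the characteristic function, an idea due to Tikhomirov \cite{tikh} in the normal case. When $m$ is bounded, we regard $W$ as the squared length of a lattice vector. The slow rates for $m=3$ and $m=4$ then correspond to the mean square errors in the circle and sphere problems, found by Cram\'er and Jarn\'ik (see \cite{ikkn}). We need first absolute moments instead, and bounds that are uniform in the lattice and its centre.

Section 2 develops Stein's method for the case of many cells, and Section 3 treats a normal vector restricted to a lattice. In Section 4 we review earlier work on Pearson's statistic, and then state and prove the main theorems. Section 5 contains the proofs of the technical lemmas. Throughout, $x\lesssim y$ means $x\le Cy$, and $x\asymp y$ means $x\lesssim y\lesssim x$.

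\section{Stein's method for the characteristic function}

Let $X_1,\dots,X_n$ be the cells in which the trials fall. Put $a_j=1/\lambda_j-m/n$ and $\mathcal K(j,k)=\mathbf 1(j=k)/p_j-1$. Then
\begin{equation}\label{hoeff}
\oW:=W-d=L+Q,\qquad L=\sum_ia_{X_i},\qquad Q=\frac1n\sum_{i\ne i'}\mathcal K(X_i,X_{i'}).
\end{equation}
Since $\sum_jp_ja_j=0$ and $\sum_kp_k\mathcal K(j,k)=0$, the variables $L$ and $Q$ are centred and uncorrelated, with
\begin{equation}\label{vars}
\E L^2=\sum_j\lambda_ja_j^2=\frac1n\bigg(\sum_j\frac1{p_j}-m^2\bigg),\qquad \E Q^2=2d\Big(1-\frac1n\Big).
\end{equation}
The error will be governed by
\begin{equation}\label{delta}
\delta=\frac mn+\sum_{j=1}^m\lambda_j\min\bigg\{|a_j|,\frac{a_j^2}{\sqrt m}\bigg\}.
\end{equation}
For the rest of this section we assume that
\begin{equation}\label{standing}
n\ge\sqrt m,\qquad\delta\le\Theta\sqrt m,\qquad m\ge m_0.
\end{equation}
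Here $\Theta\ge9$ is an absolute constant, chosen in Section 4, and $m_0$ is sufficiently large. Implied constants depend only on $\Theta$.

Call cell $j$ \emph{rare} if $a_j>2\sqrt m$, and \emph{ordinary} otherwise. A rare cell has $\lambda_j\le m^{-1/2}$ and $\frac12\le\lambda_ja_j\le1$. An ordinary cell has $|a_j|\le2\sqrt m$ and $1/\lambda_j\le3\sqrt m$. Let $J$ be the number of rare cells, let $\sum'$ denote summation over ordinary cells, and put $A=\sum'1/\lambda_j$ and $B=\sum'\lambda_ja_j^2$. From $A\le2B+2m^2/n$ and $\sum'|a_j|\le\sqrt{AB}$ we get
\begin{equation}\label{sizes}
J\lesssim\delta,\quad B\lesssim\sqrt m\,\delta\lesssim m,\quad A\lesssim m\delta,\quad{\sum}'|a_j|+\Big|A-\frac{m^2}n\Big|\lesssim m^{3/4}\delta.
\end{equation}

Let $\mu$ be a median of $\lambda_1,\dots,\lambda_m$. Define
\[
\omega(t)=\sup\Big|\E\exp\Big(it\sum_jV_j^2/\lambda_j+i\sum_jc_jV_j\Big)\Big|,
\]
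where the supremum is over real $c_j$ and over count vectors $V$ based on at least $n/8$ trials. The following lemma is proved in Section 5.

\begin{lemma}\label{decay}
For $|t|\le\mu/4$ we have $\omega(t)\le\exp(-cm\min(t^2,1))$. Given an integer $K\ge1$, if $m_0$ is large enough, there is a function $0\le\rho^*\le1$ with $\int\rho^*\lesssim1$ such that
\[
\omega(t)^2\le C_Ke^{-cm}\big(1/|t|+|t|/\mu\big)^K\rho^*(t),\qquad1\le|t|\le\mu/4.
\]
\end{lemma}

For $N\in\{n-2,n-1,n\}$, let $v_j$ be the count in cell $j$ among the first $N$ trials, minus $Np_j$. Put $\oW_N=\sum_jv_j^2/\lambda_j-Nd/n$, and write $\la G\ra_N=\E[Ge^{it\oW_N}]$ for a function $G$ of $v$. We use the binomial bounds $\E|v_j|\le2\lambda_j$, $\E v_j^2\le\lambda_j$ and $\E|v_j|^r\lesssim\lambda_j+\lambda_j^{r/2}$.

\begin{lemma}\label{blocks}
Let $\ell,\ell_1,\dots,\ell_r$ be real affine functions of $v$, where $0\le r\le5$, and let $\sum_i1/q_i\le1$. Then $|\la\ell_1\cdots\ell_re^{i\ell}\ra_N|\lesssim\omega(t)\prod_i\|\ell_i\|_{q_i}$.
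\end{lemma}

\begin{proof}
Split the trials into six blocks of size at least $n/8$. Write each $\ell_i$ as its mean plus six centred block sums. By Jensen's inequality, each of these terms has $L^{q_i}$ norm at most $2\|\ell_i\|_{q_i}$. After multiplying out, every product misses some block. Condition on the other blocks, and use the definition of $\omega$ and H\"older's inequality.
\end{proof}

Taylor remainders of exponentials will always be written in integral form, so that Lemma \ref{blocks} applies to them. Put $\tau=\sqrt m|t|$, and let $O^*(x)$ denote a quantity bounded by $C(1+\tau)^C\omega(t)x$. Let $\phi$ and $\psi$ be the characteristic functions of $\oW$ and $Y-d$. Taking $f'(x)=e^{it(x-d)}$ in \eqref{op} leads to
\[
\mathcal R(t)=\E[\oW e^{it\oW}]-2it\,\E[We^{it\oW}].
\]

\begin{proposition}\label{stein}
Let $\Lambda(t)=\sum_j\lambda_ja_j(e^{ita_j}-1)$. Then
\[
\mathcal R(t)=\Big(\Lambda(t)-\frac{2t^2m^2}n\Big)\phi(t)+O^*\big(\delta\tau^3+\delta\tau m^{-1/4}+Jm^{-1/2}\big).
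\]
\end{proposition}

\begin{proof}
\emph{Step 1: adding a trial.} Let $N\in\{n-2,n-1\}$. A further trial in cell $k$ increases $\oW_N$ by $D_k=a_k+2v_k/\lambda_k$, and $\sum_kp_kD_k=0$. Put
\[
H=\sum_kp_k(e^{itD_k}-1)=\sum_kp_k(e^{itD_k}-1-itD_k).
\]
Fix an ordinary cell $j$ and let $y=v_j-p_j$. By conditioning on the last trial, and by exchangeability,
\begin{align}
\la v_j^r\ra_{N+1}&=\la y^r(1+H)\ra_N+p_j\la((y+1)^r-y^r)e^{itD_j}\ra_N,\label{add1}\\
\la v_j^{r+1}\ra_{N+1}&=(N+1)p_j\big\{\la(y+1)^re^{itD_j}\ra_N-\la v_j^r\ra_{N+1}\big\}.\label{add2}
\end{align}
We have $\|D_k\|_4^2\lesssim a_k^2+\lambda_k^{-1}+\lambda_k^{-3/2}$ for every $k$, and $\|D_k\|_2\lesssim1/\lambda_k$ for rare $k$. Expand the terms of $H$ to second order for ordinary $k$ and to first order for rare $k$. This gives $\la H\ra_N=O^*(\kappa)$ and
\[
\la y^rH\ra_N=O^*\big(\kappa(\lambda_j^{1/2}+\lambda_j^{r/2})\big),\qquad r=1,2,3,
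\]
where, by \eqref{sizes},
\begin{equation}\label{kappa}
\kappa=\frac{t^2(B+m+\sqrt{mA})+J|t|}n\lesssim\frac{\tau+\tau^2(1+\sqrt\delta)}n\lesssim\frac{\tau(1+\tau)m^{1/4}}n.
\end{equation}
Since $|a_j|(1+\sqrt{\lambda_j})\lesssim\sqrt m$, we also have
\begin{equation}\label{small}
\la e^{itD_j}-1\ra_N=O^*(\tau),\qquad\la v_j(e^{itD_j}-1)\ra_N=O^*(\tau).
\end{equation}
Hence \eqref{add1} gives $\la1\ra_N=\phi+O^*(\kappa)$ and, for $r=1,2,3$,
\begin{equation}\label{mismatch}
\la v_j^r\ra_{N+1}-\la v_j^r\ra_N=O^*\big(\kappa(\lambda_j^{1/2}+\lambda_j^{r/2})+p_j+p_j\lambda_j\mathbf1(r=3)\big).
\end{equation}
For $r=2$, the two terms linear in $v_j$ combine to $2p_j\la v_j(e^{itD_j}-1)\ra_N$.

\emph{Step 2: odd moments.} Take $N=n-2$ and $\alpha=1-1/n$. By \eqref{add1} and \eqref{add2},
\[
\la v_j\ra_{n-1}=\alpha\lambda_j\la e^{itD_j}-1-H\ra_N=2it\alpha\la v_j\ra_N+O^*(|ta_j|\lambda_j+t^2+\kappa\lambda_j).
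\]
Use \eqref{mismatch} on the right and divide by $1-2it\alpha$. As $|t|\lambda_j^{1/2}\lesssim\tau\lambda_j$, we obtain
\begin{equation}\label{first}
\la v_j\ra_{n-1}=O^*\big(|ta_j|\lambda_j+t^2+\tau m^{1/4}p_j\big).
\end{equation}
Put $e_j=\tau+\sqrt mp_j$. Because $|a_j|\lambda_j\le1+mp_j$, the right side of \eqref{first} is $O^*(e_j)$. By \eqref{mismatch} and $\lambda_j\le n$, so is $\la v_j\ra_N$. In the same way, using \eqref{small},
\begin{align*}
\frac{\la v_j^3\ra_{n-1}}{\alpha\lambda_j}&=\la y^2(e^{itD_j}-1-H)\ra_N+(1-p_j)\la(2y+1)e^{itD_j}\ra_N\\
&=\frac{2it\la v_j^3\ra_N}{\lambda_j}+O^*\big(|t|+|ta_j|\lambda_j+t^2(1+\lambda_j^{-1})+\kappa(\lambda_j^{1/2}+\lambda_j)\big)+\phi+O^*(e_j).
\end{align*}
The first error term is $O^*(e_j)$. So is the error made, by \eqref{mismatch}, in replacing $N$ with $n-1$ in the first term. Since $1/n\lesssim\sqrt mp_j$, solving gives
\begin{equation}\label{third}
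\la v_j^3\ra_{n-1}=\lambda_j\big(\phi+O^*(e_j)\big).
\end{equation}

\emph{Step 3: the expansion.} Brackets now refer to $n-1$ trials. By \eqref{hoeff} and exchangeability,
\[
\E[\oW e^{it\oW}]=\sum_j\la(\lambda_ja_j+v_j)e^{itD_j}\ra.
\]
A rare cell contributes $\lambda_ja_je^{ita_j}\la1\ra+O^*(m^{-1/2})$. An ordinary cell contributes
\[
e^{ita_j}\Big\la\lambda_ja_j+(1+2ita_j)v_j+2it(1+ita_j)\frac{v_j^2}{\lambda_j}-2t^2\Big(1+\frac23ita_j\Big)\frac{v_j^3}{\lambda_j^2}\Big\ra+O^*\Big(\frac{|t|^3\E v_j^4}{\lambda_j^3}\Big).
\]
The remainders sum to $O^*(|t|^3\sqrt mA)=O^*(\delta\tau^3)$. We take the other terms in turn.

Since $|\Lambda|\lesssim\delta(1+\tau)$, the constant terms of all cells sum to $\Lambda\phi+O^*(\delta\kappa)$.

The linear terms have coefficients $1+O(|ta_j|)$. As $\sum_jv_j=0$, we have $\sum'\la v_j\ra=O^*(Jm^{-1/2})$. By \eqref{first}, \eqref{sizes} and $\sum_jp_j|a_j|\le2m/n$, we have $\sum'|ta_j||\la v_j\ra|=O^*(\delta\tau m^{-1/4})$.

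By \eqref{mismatch}, the quadratic terms differ from $2it\E[We^{it\oW}]=2it\sum_j\la v_j^2\ra_n/\lambda_j$ by
\[
O^*\Big(t^2{\sum}'|a_j|+|t|J+\frac{|t|m}n+|t|\kappa(m+\sqrt{mA})\Big).
\]
By \eqref{kappa}, the last term here is at most $Cn^{-1}\sqrt m\,\{\tau^3(1+\delta)+\tau^2(1+\sqrt\delta)\}$, and $n^{-1}\sqrt m\le\min(1,\delta m^{-1/2})$.

By \eqref{third}, the cubic terms sum to $-2t^2A\phi+O^*(t^2\tau A+t^2m^{3/2}/n)$. In view of \eqref{sizes}, we may replace $A$ by $m^2/n$ in the main term, and all the errors are of the stated size.
\end{proof}

\begin{theorem}\label{many}
Under \eqref{standing} we have $\Delta_1\gtrsim\delta$. If there are no rare cells, then $\Delta_1\lesssim\delta$. If $\lambda\ge1$, then $|\E h(W)-\E h(Y)|\lesssim(A/m)(\|h\|+\|h'\|)$.
\end{theorem}

\begin{proof}
We have $(1-2it)\phi'+2td\phi=i\mathcal R$, and $\psi$ solves the homogeneous equation. Thus
\begin{equation}\label{ode}
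(\phi/\psi)'=\frac{i\mathcal R}{(1-2it)\psi},\qquad|\psi(t)|=(1+4t^2)^{-d/4}.
\end{equation}

\emph{Lower bound.} Let $0\le t\le m^{-1/2}$, so that $|\psi|\ge e^{-1}$. Put
\[
I_0(t)=\sum_j\lambda_j(e^{ita_j}-1-ita_j),\qquad I(t)=I_0(t)-\frac{2it^3m^2}{3n}.
\]
Then $I'=i(\Lambda-2t^2m^2/n)=O(\delta)$, and so $|I|\lesssim\tau$. Proposition \ref{stein} gives $(\phi/\psi)'=I'\phi/\psi+O(\delta(\tau^3+m^{-1/4}))$, whence
\[
\phi/\psi=e^I+O\big(\delta m^{-1/2}(\tau^4+m^{-1/4})\big).
\]
Now $ta_j\ge-1$, and $1-\cos x+x-\sin x\ge c\min(|x|,x^2)$ for $x\ge-1$. Therefore
\begin{equation}\label{positive}
-\operatorname{Re}I_0-\operatorname{Im}I_0\ge c\tau^2m^{-1/2}(\delta-m/n)
\end{equation}
with an absolute constant $c>0$. It follows that $|I|\gtrsim\tau^3\delta m^{-1/2}$. Fix $\tau$ small, and then take $m_0$ large. We obtain $\Delta_1\ge|\phi-\psi|/t\gtrsim\delta$.

\emph{Upper bounds.} Let $J=0$ and $g=\phi-\psi$. Then $|\Lambda|\le|t|B$, so $\mathcal R=O^*(\delta\tau)$. Also $1/\mu\le2A/m\lesssim\delta$.

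Suppose first that $|t|\le\min(\sqrt\mu,\mu/4)$. Lemma \ref{decay}, with $K$ large, gives $|\mathcal R|\lesssim\delta\tau(1+\tau)^{-8}$. For $|u|\le|t|$ and $d\ge16$,
\[
\bigg|\frac{\psi(t)}{\psi(u)}\bigg|\le\bigg(\frac{1+du^2/4}{1+dt^2/4}\bigg)^4.
\]
Integrating \eqref{ode}, and then using the equation for $g'$, we find that
\begin{equation}\label{low}
|g|\lesssim\delta|t|\tau(1+\tau)^{-8},\qquad|g'|\lesssim\delta\tau(1+\tau)^{-6}.
\end{equation}
Next suppose that $\sqrt\mu<|t|\le\mu/4$, which requires $\mu>16$. Here $|\phi|+|\phi'|\lesssim m\omega$ by Lemma \ref{blocks}, and $|\psi'|\lesssim m|\psi|$. Lemma \ref{decay} with $K=2$ gives
\begin{equation}\label{high}
\int_{\sqrt\mu<|t|\le\mu/4}\frac{|g|^2+|g'|^2}{t^2}\,dt\lesssim e^{-cm}\mu^{-2}.
\end{equation}

Fix a smooth even function $\theta$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Extend $h$ by a constant to the negative half-line. Let $h_T$ be its convolution with the kernel whose Fourier transform is $\theta(t/T)$, so that $\|h-h_T\|\lesssim\|h'\|/T$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the inverse Fourier transform of a function $u$ has $L^1$ norm $O(\|u\|_*)$, where $\|u\|_*^2=m^{1/2}\|u\|_2^2+m^{-1/2}\|u'\|_2^2$. Hence
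\[
|\E h_T(W)-\E h_T(Y)|\lesssim\min\big\{\|h'\|\,\|\theta(t/T)g/t\|_*,\ \|h\|\,\|\theta(t/T)g\|_*\big\}.
\]
Take $T=\mu/4\gtrsim m^{-1/2}$. Then \eqref{low} and \eqref{high} give $\Delta_1\lesssim\delta+1/\mu\lesssim\delta$.

If $\lambda\ge1$, then $J=0$, $\mu\ge1$ and $\delta m^{-1/2}\le B/m+m/n=A/m$. By \eqref{low}, $h_{1/4}$ contributes $O(\delta m^{-1/2}\|h\|)$. The multiplier that defines $h_{\mu/4}-h_{1/4}$ vanishes for $\tau<\sqrt m/8$. So this function and $h-h_{\mu/4}$ together contribute $O((\delta m^{-1/2}+1/\mu)\|h'\|)$.
\end{proof}

\section{A squared normal vector on a lattice}

Let $\gamma$ be the standard normal density on $\R^d$, and let $\mathcal L$ be a translate of a lattice of covolume $\mathfrak v$. For Schwartz functions $G$, Poisson's formula reads
\begin{equation}\label{poisson}
\mathfrak v\sum_{x\in\mathcal L}G(x)=\sum_{k\in\Z^d}\chi(k)\widehat G(\xi_k),\qquad\widehat G(\xi)=\int G(x)e^{-i\xi\cdot x}\,dx,
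\end{equation}
where $k\mapsto\xi_k$ is linear and $\chi$ is a character of $\Z^d$. We assume that, for some $\lambda\ge1$ and some symmetric matrix $\sA$,
\begin{equation}\label{dual}
|\xi_k|^2=\lambda q(k),\qquad q(k)=k^T\sA k\ge c_0|k|^2.
\end{equation}
For a polynomial $P$ of degree at most three, define a signed measure $\nu_P$ on $[0,\infty)$ by
\[
\int h\,d\nu_P=\mathfrak v\sum_{x\in\mathcal L}h(|x|^2)P(x)\gamma(x)-\int h(|x|^2)P(x)\gamma(x)\,dx.
\]
We write $\nu_1$ when $P=1$. In this section constants depend only on $d$, $s$, $c_0$ and a bound for the coefficients of $P$. By \eqref{poisson}, $\mathfrak v\sum_{x\in\mathcal L}e^{-c|x|^2}\lesssim1$ for each fixed $c>0$.

The arithmetic input is a bound for
\[
N(R,\eta)=\#\{(k,k')\in\Z^d\times\Z^d:|k|,|k'|\le R,\ |q(k)-q(k')|\le\eta\}.
\]

\begin{lemma}\label{count}
For $R\ge1$ we have $N(R,1)\lesssim R^{\beta_d}$, where $\beta_1=1$, $\beta_2=5/2$, and $\beta_d=2d-2$ for $d\ge3$.
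\end{lemma}

For $d\ge3$ and $q$ in a compact set, this is a case of the upper bound of Eskin, Margulis and Mozes \cite{emm}. We need it with no upper bound on $\sA$, and give an elementary proof in Section 5.

\begin{theorem}\label{upper}
If $(d,s)\ne(3,1)$, then $\sup_{h\in\HH_s}|\int h\,d\nu_P|\lesssim\lambda^{-1}+\lambda^{-(2s+d-1)/4}$. If $(d,s)=(3,1)$, the supremum is $O(\lambda^{-1}\sqrt{\log2\lambda})$.
\end{theorem}

\begin{proof}
Let $M(t)=\int e^{(1/4+it)w}\nu_P(dw)$ and $\zeta=(\frac12-2it)^{-1}$, so that $\operatorname{Re}\zeta=|\zeta|^2/2$. By \eqref{poisson},
\[
M(t)=\zeta^{d/2}\sum_{k\ne0}\chi(k)e^{-\zeta|\xi_k|^2/2}\,\widetilde P(\zeta,\zeta\xi_k),
\]
where $\widetilde P$ is a polynomial of degree at most three with bounded coefficients. Put $I_1=[-1,1]$ and $I_T=\{T/2<|t|\le T\}$ for $T=2,4,\dots$, and let $\mathcal M(T)=\int_{I_T}|M|^2$. On $I_T$ we have $|\zeta|\asymp1/T$. Taking absolute values gives
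\begin{equation}\label{Msmall}
\mathcal M(T)\lesssim T^{1-d}e^{-c\lambda/T^2},\qquad T\le4\sqrt\lambda.
\end{equation}

For $4\sqrt\lambda<T\le\lambda$, put $R=T/\sqrt\lambda$ and $\eta=T/\lambda$. Majorise the indicator of $I_T$ by a smooth bump supported in $T/4\le|t|\le2T$. There the $k$th term of $M$ is $T^{-d/2}b_k(t)e^{-i|\xi_k|^2y(t)/2}$, where $y=\operatorname{Im}\zeta$ and
\[
|y'|\asymp T^{-2},\qquad|y^{(r)}|\lesssim T^{-1-r},\qquad|b_k^{(r)}|\lesssim T^{-r}e^{-c|k|^2/R^2}.
\]
Expanding the square and integrating by parts twice, we obtain
\[
\mathcal M(T)\lesssim T^{1-d}\sum_{k,k'}e^{-c(|k|^2+|k'|^2)/R^2}\big(1+|q(k)-q(k')|/\eta\big)^{-2}.
\]
Group the values of $q$ into intervals of length $\eta$. By the Cauchy--Schwarz inequality, the sum is at most a constant times its part with $|q(k)-q(k')|\le\eta$. Hence
\begin{equation}\label{Mlarge}
\mathcal M(T)\lesssim T^{1-d}N^*(R,\eta),\qquad N^*(R,\eta)=\sum_{i\ge0}e^{-c4^i}N(2^iR,\eta)\lesssim R^{\beta_d}.
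\end{equation}

Let $h\in\HH_s$. Extend $h$ linearly to the left, with slope $h'(0)$ if $s>1$ and slope $0$ if $s=1$. Let $f(w)=h(w)e^{-w/4}$, multiplied by a smooth cutoff that equals $1$ for $w\ge0$ and $0$ for $w\le-1$. Then $\|f\|_2+\|f'\|_2\lesssim1$, and $\|f'(\cdot+u)-f'\|_2\lesssim|u|^{s-1}$ for $|u|\le1$. It follows that $\int_{I_T}|\widehat f|^2\lesssim T^{-2s}$.

Let $T_0$ be the largest power of two not exceeding $\lambda$, and define $f_{T_0}$ as in Section 2. The measure $e^{w/4}\nu_P$ has bounded total variation, so Fourier inversion gives
\begin{equation}\label{pairing}
\Big|\int h\,d\nu_P\Big|\lesssim\|f-f_{T_0}\|+\sum_{T\le T_0}\Big(\mathcal M(T)\int_{I_T}|\widehat f|^2\Big)^{1/2}.
\end{equation}
The first term is $O(\lambda^{-1})$. The terms covered by \eqref{Msmall} sum to $O(\lambda^{-(2s+d-1)/4})$. The others sum to at most
\[
C\lambda^{-(2s+d-1)/4}\sum_RR^{(\beta_d+1-d)/2-s},
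\]
where $R$ runs through a dyadic sequence in $[1,\sqrt\lambda]$. The exponent of $R$ is negative if $d\le2$, or if $d=3$ and $s>1$. For $d\ge4$ it suffices to take $s=1$. The exponent is then $(d-3)/2>0$, and the total is $O(\lambda^{-1})$.

For $d=3$, the Cauchy--Schwarz inequality in \eqref{pairing} gives instead
\begin{equation}\label{three}
\Big|\int h\,d\nu_P\Big|\lesssim\|f-f_{T_0}\|+\frac{\sqrt\Sigma}\lambda(\|f\|_2+\|f'\|_2),\qquad\Sigma=1+\sum_R\frac{N^*(R,R/\sqrt\lambda)}{R^4}.
\end{equation}
Each term of $\Sigma$ is bounded, so $\Sigma\lesssim\log2\lambda$.
\end{proof}

\begin{theorem}\label{lower}
Let $\lambda$ be sufficiently large.

(i) If $d\le2$ and $\sA_{11}\le4\pi^2$, then $\sup_{h\in\HH_s}|\int h\,d\nu_1|\gtrsim\lambda^{-(2s+d-1)/4}$.

(ii) Let $d=3$ and $|\xi_k|^2=z^2\mathcal Q(k)$, where $z^2\asymp\lambda$ and $\mathcal Q(k)=k^T\mathsf Bk$ for a fixed positive definite integer matrix $\mathsf B$. Suppose that $\chi=1$ on $b\Z^3$ for a fixed integer $b\ge1$. Then $\sup_{h\in\HH_1}|\int h\,d\nu_1|\gtrsim\lambda^{-1}\sqrt{\log\lambda}$, with constants depending on these fixed data.
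\end{theorem}

\begin{proof}
We use complex test functions, from which real ones are obtained by taking real or imaginary parts. We write $\gamma(r)$ for the value of $\gamma$ at radius $r$.

(i) Suppose that the bound fails along a sequence with $\lambda\to\infty$. Pass to a subsequence on which, for all $k$ and $k'$, we have $\chi(k)\to\chi_\infty(k)$ and $q(k)\to q_\infty(k)\in[0,\infty]$, and $|\xi_k|-|\xi_{k'}|$ converges in $[-\infty,\infty]$. The set $\Gamma=\{q_\infty<\infty\}$ is a non-zero subgroup, on which $q_\infty$ is a positive definite quadratic form.

By Poisson's formula, $\sum_{k\in\Gamma}\chi_\infty(k)e^{-yq_\infty(k)}$ tends to $0$ or $\infty$ as $y\downarrow0$, so it is not identically $1$. Hence the sum of $\chi_\infty$ over some finite level set of $q_\infty$, at a positive level, is non-zero. That set therefore contains a point $k^0$ such that, with $z=|\xi_{k^0}|\asymp\sqrt\lambda$ and $u_k=\lim(|\xi_k|-z)$, we have $\sum_{u_k=0}\chi_\infty(k)\ne0$. The finite exponential sum
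\[
F(r)=\sum_{|u_k|<\infty}\chi_\infty(k)e^{-iru_k}
\]
does not vanish identically on $(1,2)$. Choose $g\in C_c^\infty(1,2)$ with $\int gF\ne0$, and define $h$ by
\[
h(r^2)\gamma(r)r^{(d-1)/2}=z^{-s}g(r)e^{izr}.
\]
Then $\|h'\|\lesssim z^{1-s}$ and $\|h''\|\lesssim z^{2-s}$. So the real and imaginary parts of a fixed multiple of $h$ belong to $\HH_s$.

By the Hankel expansion, the Fourier transform of surface measure on the unit sphere at radius $y\ge1$ is $y^{-(d-1)/2}\sum_\pm b_\pm(y)e^{\pm iy}$. Here $b_\pm$ have non-zero limits at infinity, and $b_\pm^{(j)}(y)=O(y^{-j})$. Thus \eqref{poisson} gives
\[
z^{s+(d-1)/2}\int h\,d\nu_1=\sum_{k\ne0}\chi(k)\Big(\frac z{|\xi_k|}\Big)^{(d-1)/2}\sum_\pm\int g(r)b_\pm(r|\xi_k|)e^{ir(z\pm|\xi_k|)}\,dr.
\]
The integrals are $O((1+|z\pm|\xi_k||)^{-d-1})$, so the terms are $O(|k|^{-d-1})$ uniformly. By dominated convergence the sum tends to $b_-(\infty)\int gF\ne0$, which is a contradiction.

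(ii) Write $e(x)=e^{2\pi ix}$ and $b'=4b\det\mathsf B$. The Gauss sum $S=\sum_{k\bmod b'}\chi(k)e(\mathcal Q(k)/b')$ satisfies
\[
|S|^2=b'^3\sum_{u\bmod b':\ 2\mathsf Bu\equiv0}\chi(u)e(\mathcal Q(u)/b').
\]
If $2\mathsf Bu=b'u'$ with $u'\in\Z^3$, then $u\in2b\Z^3$ and $\mathcal Q(u)/b'=u\cdot u'/2\in\Z$. So every term equals $1$, and $|S|\ge1$. Counting lattice points in each residue class and summing by parts gives
\begin{equation}\label{gauss}
\bigg|\sum_{0<\mathcal Q(k)\le K}\frac{\chi(k)e(\mathcal Q(k)/b')}{\mathcal Q(k)^{3/2}}\bigg|\gtrsim\log K
\end{equation}
for large $K$. Take $K=\lambda^{1/40}$, fix a non-zero $g\ge0$ in $C_c^\infty(1,2)$, and define $h$ by
\[
h(r^2)\,r\gamma(r)=g(r)\sum_{1\le l\le K}\frac{e(l/b')}{zl}\sin(z\sqrt l\,r).
\]
By \eqref{poisson} and the formula for radial Fourier transforms on $\R^3$,
\[
\int h\,d\nu_1=\frac{4\pi}{z^2}\sum_{k\ne0}\sum_{l\le K}\frac{\chi(k)e(l/b')}{l\sqrt{\mathcal Q(k)}}\int g(r)\sin(z\sqrt l\,r)\sin\big(z\sqrt{\mathcal Q(k)}\,r\big)\,dr.
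\]
If $\mathcal Q(k)=l$, the integral is $\frac12\int g+O(z^{-3})$. Otherwise $|\sqrt{\mathcal Q(k)}-\sqrt l|\gtrsim|k|/K$, and the integral is $O((K/(z|k|))^3)$. So \eqref{gauss} gives $|\int h\,d\nu_1|\gtrsim\lambda^{-1}\log\lambda$.

We claim that $\int|h'|^4\lesssim\log^2\lambda$. It is enough to bound $\int_1^2|\sum_{l\le K}c_ll^{-1/2}e^{iz\sqrt lr}|^4\,dr$ for $|c_l|\le1$. Expand the fourth power. A non-zero frequency $\sqrt{l_1}+\sqrt{l_2}-\sqrt{l_3}-\sqrt{l_4}$ is an algebraic integer of degree at most $16$ whose conjugates are at most $4\sqrt K$ in modulus. Its modulus is therefore at least $(4\sqrt K)^{-15}$, and such terms contribute $O(K^{10}/z)=o(1)$. Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$. So a zero frequency has either $\{l_1,l_2\}=\{l_3,l_4\}$, or $l_i=aj_i^2$ with $j_1+j_2=j_3+j_4$. The first case contributes $O(\log^2K)$. The second contributes at most $\sum_aa^{-2}\sum_j(\sum_{j_1+j_2=j}1/(j_1j_2))^2<\infty$. This proves the claim. Also $\|h'\|+\|h''\|\lesssim zK\lesssim\lambda^{3/4}$.

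We may now take $h$ real. Write $h=h_1+h_2$, where $h_1(0)=0$ and $h_1'$ is $h'$ truncated at the levels $\pm M$. Then $\|h_2'\|_2\le\|h'\|_4^2/M\lesssim M^{-1}\log\lambda$. Apply \eqref{three} to $h_2$, using $\|f-f_{T_0}\|\lesssim\lambda^{-2}\|f''\|$. This gives
\[
\Big|\int h_2\,d\nu_1\Big|\lesssim\lambda^{-5/4}+\frac{(\log\lambda)^{3/2}}{M\lambda}.
\]
If $M$ is a large multiple of $\sqrt{\log\lambda}$, this is at most half of $|\int h\,d\nu_1|$. Then $h_1/M\in\HH_1$ gives the required bound.
\end{proof}

\section{Application to Pearson's statistic}

For fixed $m$, Yarnold \cite{yarnold} obtained the rate $n^{-(m-1)/m}$ in Kolmogorov distance, and G\"otze and Ulyanov \cite{gu} obtained $n^{-1}$ for $m\ge6$. Gaunt \cite{gaunt} removed the term $\|h\|$ from \eqref{gprbound} at the cost of a factor $\sqrt m$, still using five derivatives. For $m=2$, Gaunt and Sutcliffe \cite{gs} proved the upper bounds for $s=1$ and $s=2$ in Theorem \ref{few} below, with explicit constants. D\"obler \cite{dobler} bounded the error in the normal approximation of $W$ when $m$ grows. To our knowledge, the exact order of $\Delta_1$ has not been published for any $m\ge3$.

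Our main result concerns five or more cells. Recall $\delta$ from \eqref{delta}.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that, for all $m\ge5$, $n\ge1$ and $p$,
\[
\Delta_1\le C\delta,\qquad\text{and}\qquad\Delta_1\ge c\min(\delta,\sqrt m)\quad\text{if }n\ge\sqrt m.
\]
In particular, if $np_*\ge1$, then
\[
\Delta_1\asymp\frac mn+\frac1{n\sqrt m}\bigg(\sum_{j=1}^m\frac1{p_j}-m^2\bigg).
\]
\end{theorem}

With fewer cells, the order depends on the smoothness of the test function.

\begin{theorem}\label{few}
Let $m\in\{2,3,4\}$ and $1\le s\le2$, with $(m,s)\ne(4,1)$. For all $n$ and $p$,
\[
\Delta_s\asymp\min\big\{1,\ (np_*)^{-1}+(np_*)^{-(2s+m-2)/4}\big\},
\]
with constants depending only on $s$.
\end{theorem}

In the remaining case it also depends on the arithmetic of $p$.

\begin{theorem}\label{four}
Let $m=4$. For all $n$ and $p$, with absolute constants,
\[
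\min\Big\{1,\frac1{np_*}\Big\}\lesssim\Delta_1\lesssim\min\Big\{1,\frac{\sqrt{\log(2+np_*)}}{np_*}\Big\}.
\]
For fixed $p$, as $n\to\infty$:

(a) if every $p_j$ is rational, then $\Delta_1\asymp n^{-1}\sqrt{\log n}$;

(b) if some $p_j$ is irrational, then $\Delta_1=o(n^{-1}\sqrt{\log n})$;

(c) for Lebesgue almost every $p$, we have $\Delta_1\asymp n^{-1}$.
\end{theorem}

For bounded test functions we obtain the following sharpening of \eqref{gprbound}.

\begin{corollary}\label{cor}
If $np_*\ge1$, then, with an absolute constant $C$,
\[
|\E h(W)-\E h(Y)|\le\frac C{mn}\sum_{j=1}^m\frac1{p_j}\,\big\{\|h\|+\|h'\|+\|h''\|\big\}.
\]
For $m\ge5$ the term $\|h''\|$ may be omitted.
\end{corollary}

\begin{remark}
Since $\sum_jp_j^{-1}\le(\sum_jp_j^{-1/2})^2$, Corollary \ref{cor} implies \eqref{gprbound} up to the value of the constant. For equiprobable cells it replaces $m^2/n$ by $m/n$. One derivative cannot be reduced further. In the equiprobable case $W$ lies in an arithmetic progression of span $m/n$. For $s<1$, the $s$th power of the distance to this progression is an $s$-H\"older function with error of order $n^{-s}$ when $m$ is fixed.
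\end{remark}

\begin{remark}
If $n\ge\sqrt m$ and $\delta\ge\sqrt m$, the error is at least of the order of the standard deviation of $Y$. In that range, Theorem \ref{main} and \eqref{trivial} below give $\Delta_1\asymp\sqrt m+\E|L|$. So the order of $\Delta_1$ is known whenever $m\ge5$ and $n\ge\sqrt m$.

The lower bound fails without a condition of this kind. Let $m$ be even, $n\to\infty$ and $n=o(\sqrt m)$, and let $p_j=(1\pm\sqrt{2n/m})/m$, with each sign used equally often. Then $L/\sqrt{2m}$ is asymptotically standard normal with bounded variance. Also $Q=\sum_jU_j(U_j-1)/\lambda_j-(n-1)$ has $\E|Q|\le2n$. Hence $\Delta_1=o(\sqrt m)$, although $\delta/\sqrt m\to\infty$.
\end{remark}

\begin{remark}
Unlike those in \eqref{gprbound}, our constants are not explicit. For $m=4$ and irrational $p$ in the exceptional null set of part (c), we know only that $n^{-1}\lesssim\Delta_1=o(n^{-1}\sqrt{\log n})$.
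\end{remark}

\noindent\emph{Proof of Theorems \ref{main}--\ref{four} and Corollary \ref{cor}.} We first fix $m$ and use Section 3. We then treat all large $m$ at once using Section 2.

\medskip\noindent\textbf{Proof Part I: A bounded number of cells}

\medskip
In this part constants may depend on $m$ and $s$. Label the cells so that $p_1$ is smallest and $p_m$ is largest. The vector $x=((U_j-\lambda_j)/\sqrt{\lambda_j})_j$ lies in the hyperplane $\sum_j\sqrt{p_j}x_j=0$, which we identify with $\R^d$. It belongs to a translated lattice $\mathcal L$ of covolume $\mathfrak v=(n/\prod_j\lambda_j)^{1/2}$. For $k\in\Z^d$, put $k_m=0$. Then \eqref{poisson} holds with
\[
\chi(k)=\exp\Big(-2\pi i\sum_j\lambda_jk_j\Big),\qquad|\xi_k|^2=4\pi^2n\Var_p(k),\qquad\Var_p(k)=\sum_{i<j}p_ip_j(k_i-k_j)^2.
\]
Since $\Var_p(k)\ge p_*|k|^2/m$, condition \eqref{dual} holds with $q=4\pi^2\Var_p/p_*$ and $c_0=4\pi^2/m$. Moreover $\sA_{11}\le4\pi^2$. Let $P(x)=\sum_j\sqrt{\lambda/\lambda_j}\,(x_j^3-3x_j)/6$. The next three lemmas are proved in Section 5.

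\begin{lemma}\label{local}
For $\lambda\ge1$ and measurable $h$,
\[
\Big|\E h(W)-\E h(Y)-\int h\,d\nu_1-\lambda^{-1/2}\int h\,d\nu_P\Big|\lesssim\lambda^{-1}\sup_{w\ge0}\frac{|h(w)|}{(1+w)^4}.
\]
\end{lemma}

\begin{lemma}\label{moments}
For all $n$ and $p$, and for $1\le s\le2$, we have $\Delta_s\gtrsim\min(1,\lambda^{-1})$.
\end{lemma}

\begin{lemma}\label{generic}
Let $m=4$ and $\epsilon=1/23$. For almost every $p$ we have $N(R,\eta)\le C_p(\eta R^4+R^{4-\epsilon})$ for all $R\ge1$ and $0<\eta\le1$.
\end{lemma}

Trivially $\Delta_s\le2d$. Every bound in Theorem \ref{upper} is $O(\lambda^{-1/2})$, so Lemma \ref{local} gives
\begin{equation}\label{reduce}
\Delta_s=\sup_{h\in\HH_s}\Big|\int h\,d\nu_1\Big|+O(\lambda^{-1}),\qquad\lambda\ge1.
\end{equation}
By Lemma \ref{moments}, the supremum in \eqref{reduce} is $O(\Delta_s)$. Theorems \ref{upper} and \ref{lower}(i), with Lemma \ref{moments}, now prove Theorem \ref{few} and the first assertion of Theorem \ref{four}. They also show that $\Delta_1\asymp\min(1,\lambda^{-1})$ for each fixed $m\ge5$.

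For fixed $m$ we have $\delta\asymp\min(1,\lambda^{-1})$. For $\lambda\ge1$ this follows from \eqref{vars}. For $\lambda<1$ we have $\delta\le3m$, and either $m/n\ge\frac12$ or $a_1\ge1/(2\lambda)$. So Theorem \ref{main} and Corollary \ref{cor} hold for any bounded range of $m$.

It remains to prove (a)--(c). If all the $bp_j$ are integers, then $b^2\Var_p$ has an integer matrix and $\chi=1$ on $b\Z^3$. So (a) follows from Theorem \ref{lower}(ii) with $z=2\pi\sqrt n/b$.

For fixed $p$ the form $q$ does not depend on $n$, and $\Delta_1\lesssim\lambda^{-1}\sqrt\Sigma$ by \eqref{three} and \eqref{reduce}. Lemma \ref{generic} gives $\Sigma\lesssim1+\sum_R(R/\sqrt\lambda+R^{-\epsilon})\lesssim1$, which proves (c).

For (b) we use \cite[Theorem 2.1]{emm}. It states in particular that, if a form $\mathcal F$ of signature $(3,3)$ is not proportional to a rational form, then for each $\eta>0$
\[
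\#\{x\in\Z^6:|x|\le R,\ |\mathcal F(x)|<\eta\}\sim C_{\mathcal F}\,\eta R^4,\qquad R\to\infty.
\]
If $q$ were proportional to a rational form, the products $p_ip_j$, $i\ne j$, would have rational ratios, and $p$ would be rational. So the theorem applies to $q(k)-q(k')$. For each fixed $\eta$, all but a bounded number of the terms of $\Sigma$ are therefore at most $C_p\eta$. Hence $\Sigma=o(\log n)$.

\medskip\noindent\textbf{Proof Part II: Many cells}

\medskip
Let $m\ge2m_0$. By \eqref{hoeff} and \eqref{vars}, with the test function $|w-d|$ for the lower bound,
\begin{equation}\label{trivial}
\big|\Delta_1-\E|L|\big|\le2\sqrt{2m}.
\end{equation}

\emph{Lower bound.} Let $n\ge\sqrt m$. If $\delta\le\Theta\sqrt m$, apply Theorem \ref{many}. Otherwise we use \eqref{positive}, whose proof required only $n\ge\sqrt m$. It gives $|I_0(t)|\ge c\tau^2(\Theta-1)$ for $0\le\tau\le1$. For large $\Theta$ there is therefore a $t>0$ with $t\le C(\Theta m)^{-1/2}$ and $|I_0(t)|=\frac14$, where $C$ is absolute. Since $\E e^{itL}=(1+I_0(t)/n)^n$, we get $t\,\E|L|\ge|\E e^{itL}-1|\ge\frac15$. Fix $\Theta$ so large that this forces $\E|L|\ge4\sqrt m$. Then \eqref{trivial} gives $\Delta_1\ge\sqrt m$.

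\emph{Upper bound.} Split $L=\sum_ja_j(U_j-\lambda_j)$ according to whether $|a_j|>\sqrt m$. This shows that $\E|L|\le2\delta+(\sqrt m\delta)^{1/2}$, so \eqref{trivial} settles the case $\delta>\sqrt m$.

Now let $\delta\le\sqrt m$, which implies $n\ge\sqrt m$. Let $J'$ be the number of cells with $a_j>\sqrt m$. Each of them has $\lambda_ja_j\ge\frac12$, so $J'\le2\delta$. Merge them all into the largest cell, and use primes for the new table, which has $m'=m-J'\ge m/2$ cells. The Cauchy--Schwarz inequality gives $W\ge W'$, and $\E(W-W')=J'$. The two chi-square laws are also at Wasserstein distance $J'$. Hence $\Delta_1\le\Delta_1'+4\delta$.

The new table has no rare cells, because $a_j'\le\sqrt m+J'/n\le2\sqrt{m'}$. The function $x\mapsto x(1/x-m/n)^2$ has derivative at most $(m/n)^2\le m$, and the merged cells have total expected count at most $J'm^{-1/2}$. Since a variance is at most the second moment about any point,
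\[
\sum_j\lambda_j'a_j'^2\le\sum_j\lambda_j'(1/\lambda_j'-m/n)^2\le\sqrt m\,\delta+\sqrt m\,J'\le3\sqrt m\,\delta.
\]
Thus $\delta'\le6\delta\le9\sqrt{m'}$, and Theorem \ref{many} gives $\Delta_1'\lesssim\delta$.

Finally, if $\lambda\ge1$, then $n\ge m$, $|a_j|\le1$ and $\delta\le2\sqrt m$. So \eqref{vars} gives the last assertion of Theorem \ref{main}, and Theorem \ref{many} gives Corollary \ref{cor}.\hfill$\square$

\section{Further proofs}

\noindent\emph{Proof of Lemma \ref{count}.} For $d\le3$, put
\[
S_u=\{v\in\Z^d:|v|\le R,\ |u^T\sA v|\le1\}.
\]
Since $q(k)-q(k')=(k-k')^T\sA(k+k')$, it suffices to prove that $\sum_{|u|\le R}|S_u|\lesssim R^{\beta_d}$. The case $d=1$ is clear, and $u=0$ contributes $O(R^d)$.

We use Blichfeldt's bound \cite{blich}. If the points of an $r$-dimensional lattice in a convex body containing $0$ span its $r$-dimensional space, their number is at most $(r+1)!$ times the volume divided by the covolume. As $|\sA u|\ge c_0|u|$, this gives $|S_u|\lesssim R^{d-1}/|u|$ when $S_u$ has rank $d$.

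Let $d=2$. The sets of rank two contribute $O(R^2)$. A set of rank one is generated by a primitive vector $v_0\in S_u$, and has $O(R/|v_0|)$ points. In particular $|S_u|\lesssim R$ for all $u\ne0$. The sets of rank zero, and those with $|v_0|>\sqrt R$, contribute $O(R^{5/2})$. Since $v_0\in S_u$ implies $u\in S_{v_0}$, the others contribute at most $C\sum_{0<|v_0|\le\sqrt R}R^2/|v_0|\lesssim R^{5/2}$.

Let $d=3$, and consider primitive $u$ with $X\le|u|<2X$, where $X\le R$. If $S_u$ does not have rank two, then $|S_u|\lesssim R^2/X$. If it has rank two, then $S_u\subset w^\perp$ for a primitive $w\in\Z^3$. The lattice $\Z^3\cap w^\perp$ has covolume $|w|$, so
\begin{equation}\label{rank2}
|S_u|\lesssim\frac R{|w|}\min\Big\{R,\frac1{\dist(\sA u,\R w)}\Big\}.
\end{equation}
This is again $O(R^2/X)$, unless $|w|\le X$ and $\dist(\sA u,\R w)\le1/|w|$. In that case $u$ lies in a cylinder of radius $1/(c_0|w|)$ and length $4X$ about the line $\R\sA^{-1}w$. The integer points of this cylinder have rank at most one, rank two or rank three. Accordingly, the number of primitive ones is at most $2$, $O(X/|w|)$ or $O(X/|w|^2)$. In every case,
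\begin{equation}\label{tube}
\#\{u\text{ primitive}:|u|<2X,\ \dist(\sA u,\R w)\le1/|w|\}\lesssim X/|w|,\qquad|w|\le X.
\end{equation}
Summing over our primitive vectors, we obtain
\[
\sum_u|S_u|\lesssim X^2R^2+\sum_{0<|w|\le X}\frac X{|w|}\cdot\frac{R^2}{|w|}\lesssim X^2R^2.
\]
We have $S_{lu}\subset S_u$ for integers $l\ge1$. So the vectors whose primitive part has length in $[X,2X)$ contribute $O(XR^3)$. Summing over dyadic $X$ gives $O(R^4)$.

Let $d\ge4$. Group the values of $q$ into unit intervals, and apply the Cauchy--Schwarz inequality over the last $d-3$ coordinates. This bounds $N(R,1)$ by $CR^{2(d-3)}$ times the largest number of pairs $(k,k')$ that share given values of those coordinates. For such pairs, fix $u=k-k'\in\Z^3$. Any two admissible values of $k'$ differ by some $v\in\Z^3$ with $|v|\le2R$ and $|u^T\sA v|\le1$. The three-dimensional bound now applies.\hfill$\square$

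\medskip\noindent\emph{Proof of Lemma \ref{decay}.} We use the symmetrisation method of G\"otze \cite{gotze}; see also \cite{bg}. Choose $\lfloor m/4\rfloor$ disjoint pairs $(j_l,k_l)$ of cells with expected counts at least $\mu$. Put
\[
\mu_l=\min(\lambda_{j_l},\lambda_{k_l}),\qquad\sigma_l^2=\mu_l/40,\qquad\beta_l=2t(1/\lambda_{j_l}+1/\lambda_{k_l}).
\]
For $|t|\le\mu/4$ we have $|\beta_l|\le1$ and $|\beta_l|\sigma_l^2\asymp|t|$.

Split the trials into two groups of equal size $n'\ge n/20$, conditioning on one left over if necessary. Let $\widehat p(\alpha)=\sum_jp_je^{i\alpha_j}$. The Cauchy--Schwarz inequality bounds the squared modulus in the definition of $\omega$ by $\E|\widehat p(\alpha)|^{n'}$. Here $\alpha_j=2t\widetilde V_j/\lambda_j$, and $\widetilde V$ is the difference of two independent count vectors of $n'$ trials. Since $1-|\widehat p(\alpha)|^2=\sum_jp_j|e^{i\alpha_j}-\widehat p(\alpha)|^2$, for every real vector $\alpha$ we have
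\begin{equation}\label{skellam}
|\widehat p(\alpha)|^{n'}\le\exp\Big(-\sum_l\sigma_l^2\big(1-\cos(\alpha_{j_l}-\alpha_{k_l})\big)\Big)=\E\exp\Big(i\sum_lZ_l(\alpha_{j_l}-\alpha_{k_l})\Big).
\end{equation}
The $Z_l$ are independent, and each is a difference of two independent Poisson variables of mean $\sigma_l^2/2$. Take the expectation over $\widetilde V$ first. This produces $|\widehat p(\alpha')|^{2n'}$ with $\alpha'_{j_l}-\alpha'_{k_l}=\beta_lZ_l$. A second use of \eqref{skellam} yields
\[
\omega(t)^2\le\prod_l\rho_l,\qquad\rho_l=\E e^{-\sigma_l^2(1-\cos\beta_lZ_l)}=\E e^{i\beta_lZ_lZ_l'},
\]
where $Z_l'$ is an independent copy of $Z_l$.

Drop the index $l$, and put $y=|\beta|\sigma^2$. Since $\E Z^4=\sigma^2+3\sigma^4$, for $y\le\frac13$ we have
\[
1-\rho\ge y^2/2-y^2(|\beta|+3y)^2/24\ge y^2/3.
\]
Also $\rho$ is non-increasing in the variance of each of $Z$ and $Z'$. Hence $\rho\le\exp(-c\min(t^2,1))$, which proves the first assertion.

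Now let $1\le|t|\le\mu/4$, so that $\sigma\gtrsim1$. The law of $Z$ is symmetric and log-concave, and its atoms are $O(1/\sigma)$. Its fourth moment therefore gives
\[
\PP(Z=z)\lesssim\sigma^{-1}(1+|z|/\sigma)^{-5}.
\]
Split $\Z$ into intervals of length $2\pi/|\beta|$. On each of them, $e^{-\sigma^2(1-\cos\beta z)}$ sums to $O(1+1/(\sigma|\beta|))$. The maxima of $\PP(Z=z)$ over these intervals sum to $O(1/\sigma+|\beta|)$. Hence
\[
\rho\lesssim|\beta|+1/y\lesssim|t|/\mu+1/|t|.
\]
Lemma \ref{count}, applied to $u+v$ and $u-v$, shows that there are $O(R^4)$ orthogonal pairs $u,v\in\Z^3$ of length at most $R$. If $\mathbf Z$ and $\mathbf Z'$ are independent vectors of three independent copies of $Z$, then
\[
\int_{-\pi}^\pi\rho^3\,d\beta=2\pi\,\PP(\mathbf Z\cdot\mathbf Z'=0)\lesssim\sum_{i\ge0}(2^i\sigma)^4\sigma^{-6}2^{-5i}\lesssim\sigma^{-2}.
\]
So $\int_{|t|\le\mu/4}\rho_l^3\,dt\lesssim1$. Take $\rho^*=\rho_1\rho_2\rho_3$ on this interval and zero elsewhere, and apply H\"older's inequality. Bound $K$ further factors by $C(1/|t|+|t|/\mu)$, and each remaining factor by $e^{-c}$.\hfill$\square$

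\medskip\noindent\emph{Proof of Lemma \ref{local}.} For $\lambda\ge1$ each moment of $W$ is bounded, so we may suppose that $\lambda$ is large. The multinomial law is that of independent Poisson variables conditioned on their sum. Stirling's formula therefore shows that a point $x\in\mathcal L$ with $|x|\le\lambda^{1/6}$ has probability
\[
\mathfrak v\gamma(x)\big\{1+\lambda^{-1/2}P(x)+O(\lambda^{-1}(1+|x|^6))\big\}.
\]
Outside this ball, $\E[(1+W)^4;\,W>\lambda^{1/3}]\le\lambda^{-1}\E(1+W)^7\lesssim\lambda^{-1}$, and the Gaussian sums are smaller still. Since $P$ is odd, the integral in the definition of $\nu_P$ vanishes. Summing over $x$ proves the lemma.\hfill$\square$

\medskip\noindent\emph{Proof of Lemma \ref{moments}.} As $\HH_2\subset2\HH_s$, we may take $s=2$. Suppose first that $\lambda$ is large, and put $B=\E L^2$. The moments that we need go back to Haldane \cite{haldane}. From \eqref{hoeff} we find $\E L^3=O(\lambda^{-2})$, $\E L^2Q=2(1-1/n)B$, $\E LQ^2=4(1-1/n)B$ and
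\[
\E Q^3=\frac{8d(n-1)(n-2)}{n^2}+\frac{4(n-1)}{n^2}\Big(\sum_j\frac1{p_j}-3m+2\Big).
\]
Hence the differences $\varepsilon_r=\E\oW^r-\E(Y-d)^r$ satisfy
\[
\varepsilon_2=B-\frac{2d}n,\qquad\varepsilon_3-22\varepsilon_2=\frac{4d(m+3)}n+O(\lambda^{-2}).
\]
Since $B+m^2/n\ge1/\lambda$, it follows that $|\varepsilon_2|+|\varepsilon_3|\gtrsim1/\lambda$.

Split $(w-d)^r$, for $r=2,3$, by the cutoff $\theta(w/K)$. The compactly supported part contributes at most $C_K\Delta_2$ to $\varepsilon_r$. The other part is smooth, so by \eqref{poisson} its integrals against $\nu_1$ and $\nu_P$ are $O_K(\lambda^{-2})$. By Lemma \ref{local},
\[
|\varepsilon_r|\le C_K\Delta_2+C_K\lambda^{-2}+C/(K\lambda).
\]
Choosing $K$ large gives $\Delta_2\gtrsim1/\lambda$ for all large $\lambda$.

Now suppose that $\Delta_2\to0$ along a sequence with $\lambda$ bounded. Then $W$ converges in distribution to $Y$, and it is uniformly integrable because $\E W=\E Y$. As $W$ takes at most $(n+1)^m$ values, we must have $n\to\infty$. If $\lambda\to0$ along a subsequence, then $\PP(U_1\ge1)\to0$, while
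\[
\E[W;\,U_1\ge1]\ge(1-\lambda)^2(1-e^{-\lambda})/\lambda\to1.
\]
This contradicts uniform integrability. So $\lambda$ is bounded below, the moments of $W$ are bounded, and $\varepsilon_2\to0$. But $\varepsilon_2\ge1/\lambda-(m^2+2d)/n$, which is a contradiction.\hfill$\square$

\medskip\noindent\emph{Proof of Lemma \ref{generic}.} It suffices to treat dyadic $R$, a fixed labelling of the cells, and $p=x/\sum_jx_j$ with $x\in[c,1]^4$, for each fixed $c>0$. Let $\sA$ now be the matrix of $\Var_p$. Then $(\sA u)_j=p_j(u_j-\bar u)$, where $u_4=0$ and $\bar u=\sum_jp_ju_j$. Define $S_u$ as in the proof of Lemma \ref{count}, with the condition $|u^T\sA v|\le\eta$. We must bound the number of pairs $(u,v)$ with $|u|\le R$ and $v\in S_u$.

By that proof and symmetry, there are $O(R^{4-\epsilon})$ pairs in which $u$ or $v$ is zero or has primitive part shorter than $R^{1-\epsilon}$. Discard them. The sets $S_u$ of rank at most one then contribute $O(R^{3+\epsilon})$. Those of rank three contribute at most $C\sum_u\eta R^2/|u|\lesssim\eta R^4$. Those with $|S_u|\le R^{1-\epsilon}$ contribute $O(R^{4-\epsilon})$.

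Suppose that $S_u$ has rank two and $|S_u|\ge CR^{1+2\epsilon}$, with $C$ large. Then \eqref{rank2} forces $|w|\le R^{1-2\epsilon}$ and $\dist(\sA u,\R w)\le1/|w|$. Each primitive vector that is still relevant has at most $R^\epsilon$ positive multiples in the ball. So by \eqref{tube} these sets contribute at most
\[
CR^\epsilon\sum_{0<|w|\le R^{1-2\epsilon}}R^3|w|^{-2}\lesssim R^{4-\epsilon}.
\]

Every remaining $u$ has $R^{1-\epsilon}<|S_u|\lesssim R^{1+2\epsilon}$. By \eqref{rank2}, the vector $y=(x_j(u_j-\bar u))_{j\le3}$ then lies in the set
\[
\mathcal T_R=\big\{y:|y|\le CR,\ \dist(y,\R w)\le CR^\epsilon/|w|\text{ for some }w\in\Z^3,\ 0<|w|\le CR^{1+\epsilon}\big\}.
\]
This set does not depend on $\eta$, and its volume is $O(R^{2+3\epsilon})$. It is enough to show that, for almost every $x$, only $O(R^{3-3\epsilon})$ vectors $u$ have $y\in\mathcal T_R$.

For each $x$, there are $O(R^{3-4\epsilon})$ vectors $u$ with $\min_{j\le4}|u_j-\bar u|<R^{1-4\epsilon}$. For fixed $u$, on the set where this minimum is at least $R^{1-4\epsilon}$, the map $x\mapsto(y,\bar u)$ is injective. Its Jacobian there is $\prod_{j\le4}|u_j-\bar u|/\sum_jx_j\gtrsim R^{4-16\epsilon}$. Since $|\bar u|\le R$, the part of that set on which $y\in\mathcal T_R$ has measure
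\[
O\big(R\cdot R^{2+3\epsilon}\cdot R^{-4+16\epsilon}\big)=O(R^{-4\epsilon}).
\]
The number of vectors $u$ with $y\in\mathcal T_R$ thus has integral $O(R^{3-4\epsilon})$ over $x$. Markov's inequality and the Borel--Cantelli lemma complete the proof.\hfill$\square$

\end{document}
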